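\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}[proposition]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\filrad}{\mathrm{FillRad}}
\newcommand{\vr}{\mathrm{VR}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\re}{\mathrm{Re}}

\title{Berger Spheres, Vietoris-Rips Complexes, and Equality in\\ Katz's Filling Radius Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

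\begin{document}
\maketitle

\begin{abstract}
In 1983 M.~Katz proved that the filling radius of a closed Riemannian manifold is at most one third of its diameter, and that round real projective spaces attain this bound. In this paper we show that they are not the only manifolds that do so. Every sphere of odd dimension $n\geq 3$ carries an infinite dimensional family of Riemannian metrics whose filling radius is exactly one third of the diameter. The family contains an interval of Berger metrics, so equality occurs on simply connected homogeneous manifolds of positive sectional curvature.

We also prove that the constant $\frac13$ cannot be lowered on any closed manifold. Finally, we show that when equality holds, every point is the midpoint of a geodesic loop whose length is twice the diameter.
\end{abstract}

\tableofcontents

\section{Introduction}

The filling radius was introduced by Gromov \cite{gromov} as a tool for proving the systolic inequality. One embeds a closed Riemannian manifold $M$ in $L^\infty(M)$ by its distance functions, and $\filrad(M)$ records how far this copy of $M$ must be thickened before its fundamental class bounds. By work of Lim, M\'emoli and Okutan \cite{lmo}, these thickenings have the homotopy types of the Vietoris-Rips complexes of $M$. The filling radius is therefore governed by the finite subsets of $M$ of small diameter.

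Katz \cite{katz} established the curvature-free bound
\begin{equation}\label{eq:katz}
\filrad(M)\leq \frac13\,\diam(M).
\end{equation}
We will call $M$, or its metric, \emph{extremal} if equality holds in (\ref{eq:katz}). Katz showed that the round projective space $\RP^n$ is extremal. The reason lies in its fundamental group. Gromov's inequality $\mathrm{sys}_1(M)\leq 6\,\filrad(M)$ holds for essential manifolds, and the shortest non-contractible loop in $\RP^n$ has length twice the diameter. No such argument is available for spheres. Indeed, Katz found that
\begin{equation}\label{eq:round}
\filrad(\Sp^n)=\frac12\arccos\left(\frac{-1}{n+1}\right)
\end{equation}
for the unit round sphere, which is less than $0.305\,\diam(\Sp^n)$ when $n\geq2$.

Since then, Katz has studied complex projective spaces \cite{katz-cpn}. Wilhelm \cite{wilhelm} proved a sharp upper bound for the filling radius under a positive lower bound on sectional curvature, together with rigidity, and Yokota \cite{yokota} extended it to Alexandrov spaces. Cuerno and Guijarro \cite{cg} bounded the filling radius of the total space of a Riemannian submersion, with Berger spheres as an example; they also point out how few exact values are known. To our knowledge, the literature contains no extremal manifold other than round $\RP^n$. This leaves the rigidity problem for (\ref{eq:katz}), which we formulate as follows.

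\begin{question}\label{q:rigid}
Is every extremal manifold a round real projective space? In particular, is inequality (\ref{eq:katz}) strict for simply connected manifolds?
\end{question}

\begin{question}\label{q:constant}
Is there a closed manifold on which (\ref{eq:katz}) holds, for all Riemannian metrics, with a constant smaller than $\frac13$?
\end{question}

\paragraph{Contributions.} We answer both questions in the negative. Let $n=2m+1\geq3$ and regard $\Sp^n$ as the unit sphere of $\C^{m+1}$. Split the round metric as $g_H+g_V$, where $g_V$ is the part tangent to the Hopf circles and $g_H$ is the part orthogonal to them. The \emph{Berger metrics} are
$$g_a:=a^2g_H+g_V,\qquad a>0.$$
In this normalization $g_1$ is round and the Hopf circles always have length $2\pi$. Our main result is the following.

\begin{theorem}[Extremal spheres]\label{thm:main}
Let $n\geq3$ be odd, and let $g$ be any Riemannian metric on $\Sp^n$ such that
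$$g_{4/3}\;\leq\; g\;\leq\; g_{\sqrt2}$$
as quadratic forms. Then,
$$\diam(\Sp^n,g)=\pi\qquad\mbox{and}\qquad\filrad(\Sp^n,g)=\frac{\pi}{3}.$$
This holds with coefficients in $\Z$ and in every field.
\end{theorem}

Thus one may replace $g_H$ by any smooth inner product on the horizontal distribution that lies between $\frac{16}{9}g_H$ and $2g_H$. No invariance under the Hopf action is required. For the homogeneous metrics $g_a$ with $\frac43\leq a\leq\sqrt2$, which have positive sectional curvature, Theorem \ref{thm:main} gives the exact filling radius. The upper bound available from \cite{cg} for these metrics is $\frac\pi2$. The constant $\frac43$ is the smallest one that works in all odd dimensions; see Remark \ref{rem:sharp}.

The content of Theorem \ref{thm:main} is the lower bound on the filling radius. We prove that a finite subset of $\Sp^n$ whose Berger diameter is less than $\frac{2\pi}{3}$ cannot contain the origin in its convex hull. For the round metric the corresponding threshold is set by the inscribed regular simplex. Stretching the horizontal directions by $\frac43$ pushes every competing configuration to diameter at least $\frac{2\pi}{3}$, while equilateral triangles on Hopf circles keep their size.

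The same convex hull criterion settles Question \ref{q:constant}.

\begin{theorem}[Optimality on every manifold]\label{thm:every}
For every closed connected smooth manifold $M$ of dimension $n\geq2$,
$$\sup_g\frac{\filrad(M,g)}{\diam(M,g)}=\frac13,$$
where $g$ ranges over the Riemannian metrics on $M$.
\end{theorem}

This may be compared with Brunnbauer's theorem \cite{brunnbauer} that, in dimensions at least three, the optimal constants in Gromov's filling inequalities for volume depend only on dimension and orientability.

Attaining the supremum, on the other hand, is a strong condition on the metric.

\begin{theorem}[Loops in extremal manifolds]\label{thm:loops}
Let $M$ be an extremal manifold of diameter $D$. Then, every point of $M$ is the midpoint of a geodesic loop of length $2D$, both of whose halves are minimizing.
\end{theorem}

In $\RP^n$ these loops are the projective lines, and in Theorem \ref{thm:main} the Hopf circles provide them. We do not classify the extremal manifolds. In particular, we do not know whether an even dimensional sphere can be extremal; see Question \ref{q:even}.

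\paragraph{Organization.} In Section \ref{sec:background}, we recall the filling radius and its relation to Vietoris-Rips complexes, and we record a formula for Berger distances.

In Section \ref{sec:hull}, we state the convex hull criterion. Sections \ref{sec:berger} and \ref{sec:every} apply it to prove Theorems \ref{thm:main} and \ref{thm:every}, respectively.

In Section \ref{sec:upper}, we reprove (\ref{eq:katz}) at the simplicial level, deduce Theorem \ref{thm:loops}, and list some remaining questions.

\section{Background}\label{sec:background}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $n$ with distance function $d$. Homology has coefficients in a ring $\Lambda$, which is either $\Z$ or a field, and over which $M$ is orientable. All of our statements hold for every such $\Lambda$, so we omit it from the notation.

\subsection{The filling radius and Vietoris-Rips complexes}

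The Kuratowski embedding $\kappa:M\to L^\infty(M)$, $\kappa(x)=d(x,\cdot)$, preserves distances. We write $B_r(M)$ for the open $r$-neighborhood of $\kappa(M)$ in $L^\infty(M)$.

\begin{definition}[Filling radius, \cite{gromov}]
$\filrad(M)$ is the infimum of all $r>0$ for which the fundamental class $[M]$ maps to zero in $\mathrm{H}_n(B_r(M))$.
\end{definition}

\begin{definition}[Vietoris-Rips complex]
For $r>0$, the simplices of $\vr_r(M)$ are the nonempty finite sets $\sigma\subset M$ with $\diam(\sigma)<r$.
\end{definition}

\begin{proposition}[{\cite[Theorem 4.1]{lmo}}]\label{prop:iso}
There are homotopy equivalences $B_r(M)\to\vr_{2r}(M)$, $r>0$, which commute up to homotopy with the inclusions $B_r(M)\subseteq B_s(M)$ and $\vr_{2r}(M)\subseteq\vr_{2s}(M)$ for $r\leq s$.
\end{proposition}

In particular, if the inclusion $\vr_\eta(M)\hookrightarrow\vr_r(M)$ is null-homotopic for some $0<\eta\leq r$, then $\filrad(M)\leq\frac r2$.

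Recall also that two simplicial maps $\phi,\psi:K\to L$ are \emph{contiguous} if $\phi(\sigma)\cup\psi(\sigma)$ is a simplex of $L$ for every simplex $\sigma$ of $K$. Contiguous maps are homotopic.

\subsection{Berger metrics}

Let $\langle\cdot,\cdot\rangle$ be the Hermitian product on $\C^{m+1}$, linear in its first argument, and let $n=2m+1$. A tangent vector to $\Sp^n$ at $x$ has a unique expression $w=w_H+s\,ix$ with $\langle w_H,x\rangle=0$ and $s\in\R$. We call $s$ its \emph{vertical coordinate}. Then,
$$g_a(w,w)=a^2|w_H|^2+s^2.$$
We denote the distance function of $g_a$ by $d_a$.

For $a>1$, the Berger sphere is a quotient of a Riemannian product, as in Cheeger's construction \cite{cheeger}. This standard description gives the following formula.

\begin{lemma}\label{lem:distance}
Let $a,b>1$ satisfy $a^{-2}+b^{-2}=1$. Let $x,y\in\Sp^n$ and $z:=\langle y,x\rangle$. Then,
$$d_a(x,y)^2=\min_{\theta\in\R}\Big(a^2\arccos^2\big(\re(e^{-i\theta}z)\big)+b^2\theta^2\Big).$$
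\end{lemma}

\begin{proof}
Give $\Sp^n\times\R$ the product metric $a^2g_1+b^2d\theta^2$, and define $\Pi:\Sp^n\times\R\to\Sp^n$ by $\Pi(x,\theta)=e^{i\theta}x$. The right-hand side of the formula is the squared distance from $(x,0)$ to the set $\Pi^{-1}(y)=\{(e^{-i\theta}y,\theta):\theta\in\R\}$.

The differential of $\Pi$ sends $(w_H+s\,ix,\,t)$ to a vector with horizontal part of round length $|w_H|$ and with vertical coordinate $s+t$. By the Cauchy-Schwarz inequality, $(s+t)^2\leq a^2s^2+b^2t^2$. Hence $\Pi$ is $1$-Lipschitz as a map to $(\Sp^n,g_a)$, which proves one inequality.

Conversely, let $\gamma$ be a smooth path from $x$ to $y$, and let $s$ be the vertical coordinate of $\gamma'$. Define $\theta$ by $\theta'=s/b^2$, with initial value $0$. The path $(e^{-i\theta}\gamma,\theta)$ starts at $(x,0)$ and projects to $\gamma$. The velocity of its first component has vertical coordinate $s-\theta'=s/a^2$, so its squared speed is
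$$a^2|\gamma'_H|^2+\frac{s^2}{a^2}+\frac{s^2}{b^2}=g_a(\gamma',\gamma').$$
The lift therefore has the same length as $\gamma$, which proves the other inequality.
\end{proof}

\section{Lower bounds via convex hulls}\label{sec:hull}

Our lower bounds come from extending a map on $M$ linearly over the simplices of a Vietoris-Rips complex. Averaging arguments of this kind are well known for round spheres, where they are combined with Jung's theorem; see \cite{katz,aaf}. We will use the following version.

\begin{lemma}[Convex hull criterion]\label{lem:hull}
Let $r>0$ and let $F:M\to\R^{n+1}\setminus\{0\}$ be continuous. Assume that
\begin{enumerate}
\item[(1)] $F_*[M]\neq0$ in $\mathrm{H}_n(\R^{n+1}\setminus\{0\})$, and
\item[(2)] $0\notin\conv(F(\sigma))$ for every $\sigma\in\vr_{2r}(M)$.
\end{enumerate}
Then, $\filrad(M)\geq r$.
\end{lemma}

\begin{proof}
The open balls of radius $r$ centered at the points $\kappa(x)$, $x\in M$, cover the metric space $B_r(M)$. Choose a locally finite partition of unity $(\varphi_x)_{x\in M}$ subordinate to this cover, and set
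$$G(f):=\sum_{x\in M}\varphi_x(f)\,F(x)\qquad\mbox{for }f\in B_r(M).$$
The finite set $\sigma_f:=\{x:\varphi_x(f)>0\}$ has diameter less than $2r$. So $G(f)\neq0$ by (2), and $G$ is a continuous map to $\R^{n+1}\setminus\{0\}$.

If $f=\kappa(y)$, then $\sigma_f\cup\{y\}$ also has diameter less than $2r$. By (2) again, the segment from $G(\kappa(y))$ to $F(y)$ avoids the origin. Hence $G\circ\kappa$ is homotopic to $F$ in $\R^{n+1}\setminus\{0\}$. By (1), the class $[M]$ is nonzero in $\mathrm{H}_n(B_r(M))$, and therefore also in the homology of every smaller neighborhood.
\end{proof}

\section{Application: extremal metrics on odd dimensional spheres}\label{sec:berger}

In this section $n=2m+1\geq3$. Theorem \ref{thm:main} will follow from an estimate at each end of the interval $[\frac43,\sqrt2]$.

\subsection{The diameter}

The diameters of Berger spheres are known; see \cite{rakoto,bl}. The case we need has a short proof.

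\begin{lemma}\label{lem:diam}
$\diam(\Sp^n,g_{\sqrt2})\leq\pi$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:distance} with $a=b=\sqrt2$. Write $z=|z|e^{i\varphi}$ with $|\varphi|\leq\pi$, and take $\theta=\varphi/2$. Then $\re(e^{-i\theta}z)=|z|\cos(\varphi/2)\geq0$, so
$$d_{\sqrt2}(x,y)^2\leq2\left(\frac\pi2\right)^2+2\left(\frac\pi2\right)^2=\pi^2.\qedhere$$
\end{proof}

\subsection{Sets of small Berger diameter}

\begin{proposition}\label{prop:jung}
Let $\sigma\subset\Sp^n$ be a nonempty finite set whose diameter with respect to $d_{4/3}$ is less than $\frac{2\pi}3$. Then, $0\notin\conv(\sigma)$.
\end{proposition}

The bound $\frac{2\pi}{3}$ is attained by $\{x,\omega x,\omega^2x\}$, where $\omega:=e^{2\pi i/3}$. We prove Proposition \ref{prop:jung} with a positive definite kernel, in the manner of the linear programming bounds of Delsarte, Goethals and Seidel \cite{dgs}. The relevant function is $\re(z)-\re(z^2)$, which vanishes at $1$, $\omega$ and $\omega^2$.

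\begin{lemma}\label{lem:key}
Let $x,y\in\Sp^n$ satisfy $0<d_{4/3}(x,y)<\frac{2\pi}{3}$, and let $z:=\langle y,x\rangle$. Then, $\re(z^2)<\re(z)$.
\end{lemma}

\begin{proof}
Suppose that $x\neq y$ and $\re(z^2)\geq\re(z)$. We will show that $d_{4/3}(x,y)\geq\frac{2\pi}3$. Write $z=u+iv$. Our assumption reads $v^2\leq u(u-1)$. Since $|z|\leq1$ and $z\neq1$, we have $u<1$, and hence $u\leq0$.

For $a=\frac43$ we have $b^2=\frac{16}{7}$ in Lemma \ref{lem:distance}. After dividing by $a^2$, it is enough to prove that
\begin{equation}\label{eq:goal}
\alpha(\theta)^2+\frac97\,\theta^2\geq\frac{\pi^2}4,\qquad\mbox{where }\alpha(\theta):=\arccos(u\cos\theta+v\sin\theta),
\end{equation}
for all $\theta\in\R$. The assumption on $z$ is invariant under $v\mapsto-v$, so we may take $\theta\geq0$.

\begin{claim}\label{claim:support}
For $0\leq\theta\leq\frac\pi4$, we have $u\cos\theta+v\sin\theta\leq h(\theta):=\frac12\big(\cos\theta-\sqrt{\cos2\theta}\big)$.
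\end{claim}

\begin{proof}[Proof of Claim \ref{claim:support}]
Let $X:=\frac12-u>0$. Then $X^2-v^2\geq\frac14$. In particular $X>|v|$, so $X\cos\theta-v\sin\theta>0$. Moreover,
$$(X\cos\theta-v\sin\theta)^2=(X^2-v^2)\cos2\theta+(X\sin\theta-v\cos\theta)^2\geq\frac14\cos2\theta.$$
The claim follows because $u\cos\theta+v\sin\theta=\frac12\cos\theta-(X\cos\theta-v\sin\theta)$.
\end{proof}

Let $\theta_1:=\arccos(2/\sqrt7)$. Then $\frac\pi6<\theta_1<\frac\pi4$ and $\cos2\theta_1=\frac17$. Direct substitution gives
\begin{equation}\label{eq:corner}
h(\theta_1)=\frac1{2\sqrt7}=\re(e^{-i\theta_1}\omega).
\end{equation}
We consider two cases.

\medskip\noindent\emph{Case 1: $\theta\geq\theta_1$.} We first check that $\alpha(\theta)+\theta\geq\frac{2\pi}3$. This is clear if $\theta\geq\frac{2\pi}{3}$. Otherwise, $e^{i\theta}=c_1e^{i\theta_1}+c_2\omega$ with $c_1,c_2\geq0$. Using Claim \ref{claim:support}, equation (\ref{eq:corner}) and $|z|\leq1$, we obtain
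\begin{align*}
\re(e^{-i\theta}z)&=c_1\,\re(e^{-i\theta_1}z)+c_2\,\re(\bar\omega z)\\
&\leq c_1\,\re(e^{-i\theta_1}\omega)+c_2=\re(e^{-i\theta}\omega)=\cos\left(\frac{2\pi}3-\theta\right).
\end{align*}
So $\alpha(\theta)\geq\frac{2\pi}3-\theta$, as required. Now the Cauchy-Schwarz inequality gives
$$\frac{4\pi^2}{9}\leq(\alpha(\theta)+\theta)^2\leq\left(1+\frac79\right)\left(\alpha(\theta)^2+\frac97\theta^2\right),$$
which is (\ref{eq:goal}).

\medskip\noindent\emph{Case 2: $0\leq\theta\leq\theta_1$.} Let $\beta:=\arcsin h(\theta)\in[0,\frac\pi2]$. Since $\beta\leq\frac6\pi$, we have $\sin\beta\geq\beta-\frac{\beta^3}6\geq\beta-\frac{\beta^2}\pi$. Together with Claim \ref{claim:support}, this gives
$$\alpha(\theta)^2\geq\left(\frac\pi2-\beta\right)^2=\frac{\pi^2}4-\pi\left(\beta-\frac{\beta^2}{\pi}\right)\geq\frac{\pi^2}4-\pi h(\theta).$$
It remains to show that $h(\theta)\leq\frac9{7\pi}\theta^2$. Write
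$$h(\theta)=\frac{\sin^2\theta}{2\big(\cos\theta+\sqrt{\cos2\theta}\big)},$$
and note that the denominator is decreasing in $\theta$.
\begin{itemize}
\item If $\theta\leq\frac\pi6$, the denominator is at least $\sqrt3+\sqrt2>3$. So $h(\theta)\leq\frac13\theta^2\leq\frac9{7\pi}\theta^2$.
\item If $\frac\pi6\leq\theta\leq\theta_1$, the denominator is at least $6/\sqrt7$, and $\sin\theta\leq\frac3\pi\theta$. So $h(\theta)\leq\frac{3\sqrt7}{2\pi^2}\theta^2$. This is at most $\frac9{7\pi}\theta^2$ because $7\sqrt7<6\pi$, that is, $343<36\pi^2$.
\end{itemize}
This proves (\ref{eq:goal}) in both cases.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:jung}]
Suppose that $\sum_{j=1}^k\lambda_jx_j=0$, where the $x_j$ are distinct points of $\sigma$ and all $\lambda_j>0$. Then $k\geq2$. Put $z_{jl}:=\langle x_j,x_l\rangle$. Using the induced Hermitian product on $\C^{m+1}\otimes\C^{m+1}$, we have
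$$\sum_{j,l}\lambda_j\lambda_l\big(\re(z_{jl})-\re(z_{jl}^2)\big)=\Big\|\sum_j\lambda_jx_j\Big\|^2-\Big\|\sum_j\lambda_j\,x_j\otimes x_j\Big\|^2\leq0.$$
On the left-hand side, the terms with $j=l$ vanish and the terms with $j\neq l$ are positive by Lemma \ref{lem:key}. This is a contradiction.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $g\geq g_{4/3}$, every simplex of $\vr_{2\pi/3}(\Sp^n,g)$ satisfies the hypothesis of Proposition \ref{prop:jung}. So Lemma \ref{lem:hull} applies to the inclusion $\Sp^n\hookrightarrow\C^{m+1}\setminus\{0\}=\R^{n+1}\setminus\{0\}$ with $r=\frac\pi3$. Since $g\leq g_{\sqrt2}$, Lemma \ref{lem:diam} bounds the diameter of $g$. Combining these facts with (\ref{eq:katz}), which is reproved for all coefficients in Proposition \ref{prop:upper}, we get
$$\frac\pi3\leq\filrad(\Sp^n,g)\leq\frac13\diam(\Sp^n,g)\leq\frac\pi3.$$
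Hence equality holds throughout.
\end{proof}

\begin{remark}[Sharpness of $\frac43$]\label{rem:sharp}
Let $1\leq a<\frac43$. Then $g_1\leq g_a\leq g_{\sqrt2}$, so $g_a$ has diameter $\pi$. Also $g_a\leq a^2g_1$, and the filling radius is monotone in the metric. By (\ref{eq:round}),
$$\filrad(\Sp^n,g_a)\leq\frac a2\arccos\left(\frac{-1}{n+1}\right).$$
The right-hand side tends to $\frac{a\pi}4<\frac\pi3$ as $n\to\infty$. Thus $g_a$ is not extremal in any sufficiently large dimension.
\end{remark}

\begin{remark}[Barcodes]
It is shown in \cite[Section 9]{lmo} that every bar of positive degree in the Vietoris-Rips barcode of a compact geodesic space has length at most two thirds of the diameter. It is also shown there that the degree $n$ barcode of $M$ contains $(0,2\,\filrad(M)]$. By Theorem \ref{thm:main}, the first bound is attained by a simply connected manifold in every odd degree $n\geq3$, over every field.
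\end{remark}

\section{Application: the optimal constant on an arbitrary manifold}\label{sec:every}

The metrics in this section consist of a wide cylinder closed off by two caps of very small diameter. All of the topology of $M$ is placed in one cap.

\begin{proof}[Proof of Theorem \ref{thm:every}]
Fix $\varepsilon>0$. By (\ref{eq:katz}), it suffices to construct a metric with diameter at most $3+2\varepsilon$ and filling radius at least $1$.

\paragraph{The metric.} Write $M=K_0\cup N\cup K_3$, where $N=[0,3]\times\Sp^{n-1}$, the cap $K_0$ is a closed ball attached along $\{0\}\times\Sp^{n-1}$, and the cap $K_3$ is a copy of $M$ minus an open ball attached along $\{3\}\times\Sp^{n-1}$. Let $g_\circ$ be the unit round metric of $\Sp^{n-1}$, and give $N$ the metric $dt^2+9g_\circ$.

We extend this metric smoothly so that each cap has intrinsic diameter less than $\varepsilon$. On a collar of width $\varepsilon/4$ in the cap, use a warped product $ds^2+c(s)^2g_\circ$, where $c=3$ near $N$ and $c=\delta$ near the other end. On the rest of the cap, take a fixed metric which is a product with $g_\circ$ near the boundary, and scale its lengths by $\delta$. For small $\delta>0$ the cap has the required diameter.

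Let $t:N\to[0,3]$ and $\xi:N\to\Sp^{n-1}$ be the projections. Extend $t$ to a $1$-Lipschitz function on $M$, equal to $0$ on $K_0$ and to $3$ on $K_3$. Any two points $x,y$ can be joined through $K_0$ or through $K_3$, so
$$d(x,y)\leq\min\{t(x)+t(y),\;6-t(x)-t(y)\}+2\varepsilon\leq3+2\varepsilon.$$

\begin{claim}\label{claim:neck}
If $d(x,y)<2$ and $2\leq t(x)+t(y)\leq4$, then $x$ and $y$ lie in the interior of $N$, and the angle between $\xi(x)$ and $\xi(y)$ is less than $\frac23$.
\end{claim}

\begin{proof}[Proof of Claim \ref{claim:neck}]
A path from $x$ to $y$ that meets $K_0$ has length at least $t(x)+t(y)\geq2$. One that meets $K_3$ has length at least $6-t(x)-t(y)\geq2$. So a minimizing geodesic from $x$ to $y$ stays in the interior of $N$, where $\xi$ divides lengths by at least $3$.
\end{proof}

\paragraph{The map.} Let $\psi(t):=\min\{t-1,0\}+\max\{t-2,0\}$, and define
$$F:=\big(t(3-t)\,\xi,\;\psi(t)\big):M\longrightarrow(\R^n\times\R)\setminus\{0\},$$
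with first component equal to zero on the caps. Deforming $\psi(t)$ linearly to $t-\frac32$ gives a homotopy that avoids the origin. After radial projection, the resulting map collapses the caps to the poles of $\Sp^n$ and sends the interior of $N$ homeomorphically onto the complement of the poles. So $F$ satisfies condition (1) of Lemma \ref{lem:hull}.

We now check condition (2) with $r=1$. Suppose that $\diam(\sigma)<2$ and $\sum_{x\in\sigma}\lambda_xF(x)=0$. Discarding points, we may assume that all $\lambda_x>0$. We claim that $\sigma$ lies in the interior of $N$, and that for some $x_0\in\sigma$ all of $\xi(\sigma)$ is within angle $\frac43$ of $\xi(x_0)$.

If $t(\sigma)\subset[1,2]$, this follows at once from Claim \ref{claim:neck}. Otherwise, since $\sum_x\lambda_x\psi(t(x))=0$, there are $x_0,x_1\in\sigma$ with $t(x_0)<1$ and $t(x_1)>2$. Claim \ref{claim:neck} applies to the pair $x_0,x_1$. Let $y\in\sigma$, and note that $t(y)+t(x_0)<4$. If $t(y)+t(x_0)\geq2$, then Claim \ref{claim:neck} applies to $y,x_0$. If not, then
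$$2<t(y)+t(x_1)<2+t(x_1)-t(x_0)<4,$$
and it applies to $y,x_1$. In either case, $y$ is in the interior of $N$ and $\xi(y)$ is within angle $\frac43$ of $\xi(x_0)$.

Since $\frac43<\frac\pi2$, the first component of $\sum_x\lambda_xF(x)$ has positive inner product with $\xi(x_0)$. This is a contradiction. Lemma \ref{lem:hull} now gives a filling radius of at least $1$.
\end{proof}

\section{The upper bound and geodesic loops}\label{sec:upper}

Katz's idea for proving (\ref{eq:katz}) is to contract $M$ through a subset of small diameter that is close to every point. We carry this out in the Vietoris-Rips complex, using a ball of one third of the radius, and then examine when the argument has room to spare.

\begin{proposition}\label{prop:upper}
Let $p\in M$ and $R:=\max_{x\in M}d(p,x)$. Then, $\filrad(M)\leq\frac R3$. If equality holds, then some point at distance $R$ from $p$ is reached by two minimizing geodesics which leave $p$ in opposite directions.
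\end{proposition}

\begin{proof}
Rescale so that $R=3$. Consider the compact set
$$V:=\{v\in T_pM:|v|=d(p,\exp_pv)\}.$$
For each $x\in M$, choose $v_x\in V$ with $\exp_pv_x=x$. For $s\in[0,1]$, define $\pi_s(x):=\exp_p(sv_x)$. These maps need not be continuous. They satisfy
\begin{equation}\label{eq:radial}
d(p,\pi_s(x))\leq3s\qquad\mbox{and}\qquad d(x,\pi_s(x))\leq3(1-s).
\end{equation}

Let $r>2$ and $0<\eta<r-2$. By (\ref{eq:radial}), the map $\pi_{1/3}:\vr_\eta(M)\to\vr_r(M)$ is simplicial, and it is contiguous both to the inclusion and to the constant map with value $p$. Proposition \ref{prop:iso} gives $\filrad(M)\leq\frac r2$. Letting $r$ decrease to $2$ proves the inequality.

Now suppose that there are no two geodesics as in the statement. Let $v,w\in V$ satisfy $\exp_pv=\exp_pw$. Then,
$$d\big(\exp_p(v/3),\exp_p(w/3)\big)\leq\frac{|v|+|w|}3\leq2.$$
Equality throughout would force $|v|=|w|=3$. It would also force the broken geodesic through $p$ to be minimizing, so that $w=-v$. We have excluded this, so the distance is less than $2$.

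By compactness of $V$, there exist $c<2$, $\delta\in(0,\frac13)$ and $\eta\in(0,3\delta)$ such that
\begin{equation}\label{eq:compact}
d(\pi_s(x),\pi_{s'}(y))\leq c\qquad\mbox{whenever }d(x,y)<\eta\mbox{ and }s,s'\in\left[\tfrac13-\delta,\tfrac13+\delta\right].
\end{equation}
Choose $r$ with $\max\{c,\,2-3\delta+\eta\}<r<2$. By (\ref{eq:compact}), the maps $\pi_+:=\pi_{1/3+\delta}$ and $\pi_-:=\pi_{1/3-\delta}$ are contiguous simplicial maps $\vr_\eta(M)\to\vr_r(M)$. Furthermore, (\ref{eq:radial}) shows that:
\begin{itemize}
\item $\pi_+$ is contiguous to the inclusion, because $d(x,\pi_+(y))<\eta+2-3\delta<r$ when $d(x,y)<\eta$;
\item $\pi_-$ is contiguous to the constant map with value $p$, because $\pi_-(M)\cup\{p\}$ has diameter at most $2-6\delta<r$.
\end{itemize}
Hence the inclusion $\vr_\eta(M)\hookrightarrow\vr_r(M)$ is null-homotopic, and $\filrad(M)\leq\frac r2<1$ by Proposition \ref{prop:iso}.
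\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
Fix $p\in M$. By Proposition \ref{prop:upper}, $\frac D3=\filrad(M)\leq\frac R3\leq\frac D3$. So $R=D$ and the equality case applies. The two geodesics it provides form a geodesic loop of length $2D$ with midpoint $p$.
\end{proof}

\paragraph{Remaining questions.} Theorem \ref{thm:main} shows that the supremum in Theorem \ref{thm:every} is attained on all odd dimensional spheres. The construction depends on the Hopf fibration, which has no even dimensional counterpart.

\begin{question}\label{q:even}
Does any even dimensional sphere admit an extremal metric? More generally, which closed manifolds admit one?
\end{question}

\begin{question}
For a fixed odd $n\geq3$, what is the exact set of $a>0$ for which $(\Sp^n,g_a)$ is extremal?
\end{question}

\end{document}
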